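\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{Constituent quark models and pentaquark excitations: exact sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the low-lying excitations of an isoscalar $\bar Q\ell^4$ pentaquark at $N_c=3$, to all orders in the hyperfine interaction and with no ansatz for the spatial wavefunction. One sum rule fixes the mean energy of the isovector partner for arbitrary confinement. Under simple conditions this energy is at most $9/8$ of the mean bad--good diquark splitting, and the Jaffe-Wilczek configuration attains the bound. Two further sum rules cover the remaining low-lying levels of the color magnetic model with a heavy antiquark and color-independent confinement. The spin-flavor-color overlap for fall-apart decay is bounded on both sides by the number of good diquarks, which also fixes the relative coupling of the isovector doorway state.
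\end{abstract}

\section{Introduction}
Our starting point is the following assessment of pentaquarks made of four light quarks ($\ell=u,d$) and an antiquark $\bar Q=\bar s,\bar c,\bar b$.
\begin{itemize}
\item The early $\theta(1540)$ and anticharmed signals were not borne out~\cite{hicks}. No pentaquark mass is used as input here.
\item Five-body calculations with color magnetic forces find no binding for $\bar Quuds$~\cite{rvv} or for compact s-wave $\bar Q\ell^4$ states~\cite{wang}. The latter work regards the general question as open.
\item Maltman~\cite{km} argues that quark models cannot fix absolute pentaquark masses, so that they must be tested through splittings and relative decay couplings. Above the positive parity ground state he finds an isovector pair at $130$--$170$ MeV for Goldstone boson (GB) exchange. For color magnetic (CM) exchange and a heavy antiquark he finds five levels within about $150$ MeV.
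\end{itemize}

These predictions come from diagonalizing the hyperfine interaction in a single p-wave spatial configuration~\cite{jm,kmheavy,kmnstar}. They leave open whether another confining force, or the strong diquark correlations proposed by Jaffe and Wilczek (JW)~\cite{jw} and by Karliner and Lipkin~\cite{kl}, could remove the low-lying states. Large-$N_c$ arguments give isovector partners with $O(1/N_c)$ splittings~\cite{cl,largeN}, but no bound at $N_c=3$. The bound-state Skyrme model places their centroid at $\frac23(m_\Delta-m_N)$~\cite{ikor}, a relation which appears below as a special case.

We replace the single-configuration calculation by identities and inequalities for exact eigenstates. The double-commutator method is standard~\cite{feynman}, as is its use with Wigner's $SU(4)$ for Gamow-Teller strength in nuclei~\cite{gt}. The closest pentaquark precedent known to us is the variational bound on $m_{\Xi_{3/2}}-m_\theta$ of Ref.~\cite{klineq}, whose trial state is a flavor rotation of the exact $\theta$. The pentaquark sum rules and bounds derived here are, to our knowledge, new.

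The Hamiltonians considered are
\begin{equation}
H=H_0+\sum_{i<j\le4}V_{ij}+W,\qquad V_{ij}=\sum_{s,t=0,1}v^{st}_{ij}P^{st}_{ij}.\label{H}
\end{equation}
The term $H_0$ is independent of the light quark spins and isospins but otherwise arbitrary. It may contain relativistic kinetic energies and color-dependent or many-body confinement. The operator $P^{st}_{ij}$ projects the pair onto spin $s$ and isospin $t$, and $v^{st}_{ij}$ acts on the positions and colors of the pair. Finally, $W=\sum_i\vec\sigma_i\cdot\vec w_i$, with $\vec w_i$ independent of the light spins and isospins. This term includes the $\bar Q\ell$ hyperfine force. Tensor forces between light quarks are omitted, as in Ref.~\cite{km}. We write
\begin{equation}
\delta_{ij}=v^{11}_{ij}-v^{00}_{ij},\qquad \eta_{ij}=v^{01}_{ij}-v^{10}_{ij},\qquad
\nu=\sum_{i<j}\langle P^{00}_{ij}\rangle .
\end{equation}
Thus $\delta$ is the bad--good diquark splitting and $\nu$ is the mean number of good ($s=t=0$) pairs.

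The two standard examples, each with a radial function $f_{ij}=f(r_{ij})\ge0$, are
\begin{equation}
V^{GB}_{ij}=-f_{ij}\,\vec\sigma_i\cdot\vec\sigma_j\left(\vec\tau_i\cdot\vec\tau_j+\tfrac13\right),\qquad
V^{CM}_{ij}=-f_{ij}\,\vec\sigma_i\cdot\vec\sigma_j\,F_i\cdot F_j .
\end{equation}
In the GB model~\cite{gb} $W=0$, while in the CM model $W\propto1/m_{\bar Q}$.

To set a scale, decompose a state into components with definite spin, isospin and color for each of the pairs $(12)$ and $(34)$. By antisymmetry, the pair $(12)$ is in even partial waves if it is a color $\bar3$ with $s=t$ or a color $6$ with $s\ne t$. Otherwise it is in odd waves. Let $X$ be the largest normalized expectation of $f_{12}$ among the even components, and $Y$ the largest among the odd ones. Put $Z=\max(X,Y)$. Then $X$ generalizes the unit used in Refs.~\cite{km,kmheavy}, and $Y$ vanishes for zero range. Values in MeV follow the calibration of those papers, in which $X$ takes its first-order nucleon value. This is $(m_\Delta-m_N)/10$ for the GB model and $(m_\Delta-m_N)/4$ for the CM model, with $m_\Delta-m_N=293$ MeV.

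\section{Results}
Let $\Psi$ be a normalized color-singlet eigenstate of $H$ with $I=0$ and energy $E$. Let $\vec S$ be the total spin of the light quarks. Suppose that the $O^\alpha$ are Hermitian, permutation-symmetric, color-singlet matrices commuting with $H_0$. Define
\begin{align}
m_0&=\sum_\alpha\|O^\alpha\Psi\|^2,\nonumber\\
m_1&=\sum_\alpha\langle O^\alpha\Psi|H-E|O^\alpha\Psi\rangle
=\sum_\alpha{\rm Re}\,\langle O^\alpha\Psi|[H,O^\alpha]\Psi\rangle
=\tfrac12\sum_\alpha\langle[O^\alpha,[H,O^\alpha]]\rangle .\label{moments}
\end{align}
The ``doorway'' states $O^\alpha\Psi$ have mean excitation energy $\omega=m_1/m_0$, from which $H_0$ drops out. By the variational principle, the spectrum with their quantum numbers begins at or below $E+\omega$. The same holds when $H$ is restricted to a subspace invariant under the $O^\alpha$, for example by a finite orbital basis or a confining boundary. All the operators used below preserve parity and orbital angular momentum.

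\medskip
{\it (a) The isovector partner:}
For every Hamiltonian (\ref{H}), the operators $G^{ka}=\sum_i\sigma_i^k\tau_i^a$ produce $I=1$ states with mean excitation energy
\begin{equation}
\omega_G=\frac{9A-B+3C-3\langle W\rangle}{8\nu+\langle\vec S^2\rangle},\label{gtsum}
\end{equation}
provided the denominator is nonzero. Here
\[
A=\sum_{i<j}\langle\delta_{ij}P^{00}_{ij}\rangle,\qquad
B=\sum_{i<j}\langle\delta_{ij}P^{11}_{ij}\rangle,\qquad
C=\sum_{i<j}\langle\eta_{ij}(P^{10}_{ij}-P^{01}_{ij})\rangle .
\]

To obtain $m_0$, use $16P^{00}_{ij}=(1-\vec\sigma_i\cdot\vec\sigma_j)(1-\vec\tau_i\cdot\vec\tau_j)$, together with $\sum_{i<j}\vec\sigma_i\cdot\vec\sigma_j=2\vec S^2-6$ and $\sum_{i<j}\vec\tau_i\cdot\vec\tau_j=-6$. These give
\begin{equation}
m_0=36+2\sum_{i<j}\langle\vec\sigma_i\cdot\vec\sigma_j\,\vec\tau_i\cdot\vec\tau_j\rangle=32\nu+4\langle\vec S^2\rangle .\label{m0G}
\end{equation}
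Only quarks 1 and 2 enter the double commutator with $V_{12}$. Their part of $G^{ka}$ is
\[
\tfrac12(\sigma_1+\sigma_2)^k(\tau_1+\tau_2)^a+\tfrac12(\sigma_1-\sigma_2)^k(\tau_1-\tau_2)^a .
\]
The first term commutes with $V_{12}$. Cross terms vanish because $(\vec\sigma_1+\vec\sigma_2)\cdot(\vec\sigma_1-\vec\sigma_2)=0$. The second term reverses both $s$ and $t$, with total strength $\frac14(6-2\vec\sigma_1\cdot\vec\sigma_2)(6-2\vec\tau_1\cdot\vec\tau_2)$. This equals $36,4,12,12$ for $st=00,11,10,01$. The pairs therefore contribute $36A-4B+12C$ to $m_1$. Each $\sigma_i^j$ anticommutes with six of the nine matrices $\sigma_i^k\tau_i^a$ and commutes with the rest, so $W$ contributes $-12\langle W\rangle$. This proves Eq.~(\ref{gtsum}).

In particular, if $W=0$, $B\ge0$ and $C\le0$, then
\begin{equation}
\omega_G\le\tfrac98\,\bar\delta,\qquad\bar\delta=A/\nu ,\label{98}
\end{equation}
where $\bar\delta$ is the mean splitting per good pair. The first-order nucleon value of $\bar\delta$ would give $\omega_G\le\frac34(m_\Delta-m_N)=220$ MeV.

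The conditions are mild. One has $B\ge0$ in the GB model and in the zero-range CM model, and $\eta=0$ for pure pion exchange. Moreover, $C$ usually vanishes in the JW channel $S=I=0$. The spin-isospin space there has the basis $|st\rangle$, with $s$ and $t$ common to the pairs $(12)$ and $(34)$. Its $S_4$ content is
\[
[4]:\ \frac{|00\rangle+|11\rangle}{\sqrt2},\qquad
[22]:\ \frac{|00\rangle-|11\rangle}{\sqrt2},\ \frac{|10\rangle+|01\rangle}{\sqrt2},\qquad
[1^4]:\ \frac{|10\rangle-|01\rangle}{\sqrt2}.
\]
The operator $P^{10}_{12}-P^{01}_{12}$ only connects $[22]$ with $[1^4]$. Since the color symmetry is $[211]$, a $[1^4]$ component requires orbital symmetry $[211]$. Hence $C=0$ for any superposition of the other orbital symmetries.

The operator $\sum P^{00}_{ij}$ is constant on each of these three representations. Averaging $6P^{00}_{12}$ over the displayed bases gives, in terms of their probabilities,
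\begin{equation}
\nu=3p_{[4]}+\tfrac32p_{[22]}=\tfrac32\left(1+p_{[4]}-p_{[1^4]}\right).\label{nu}
\end{equation}
So $\nu\ge\frac32$ unless the $[1^4]$ component outweighs the $[4]$. For a pure $[4]$ state, Eq.~(\ref{gtsum}) gives $\omega_G=\langle\delta_{12}\rangle$. Inserting the nucleon value of $\langle\delta_{12}\rangle$ yields the Skyrme model relation of Ref.~\cite{ikor}.

The two standard models also obey bounds which need no condition on $B$ or $C$, and which allow any antiquark mass:
\begin{equation}
\omega_G^{GB}\le\Big(7+\frac{3}{2\nu}\Big)Z,\qquad
\omega_G^{CM}\le\frac{(20\nu+12)X+24Y-3\langle W\rangle}{8\nu+\langle\vec S^2\rangle}.\label{models}
\end{equation}
To see this, note that $I=0$ implies $\sum\langle P^{10}\rangle=3-\nu$ and $\sum\langle P^{01}+P^{11}\rangle=3$. In the GB model $(\delta,\eta)=(\frac{20}3,\frac43)f$, so $9A-B+3C\le[60\nu+4(3-\nu)]Z$.

In the CM model $(\delta,\eta)=(\frac83,-\frac83)f$ for color $\bar3$ and $(-\frac43,\frac43)f$ for color $6$. The positive terms of $9A-B+3C$ are then $24fP^{00}_{\bar3}$ and $4fP^{10}_6$, which are even, and $\frac43fP^{11}_6$ and $8fP^{01}_{\bar3}$, which are odd. They sum to at most $[24\nu+4(3-\nu)]X+24Y$.

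\medskip
{\it (b) The dense spectrum of the CM model:}
Now take $W=0$, as for a heavy antiquark, and let $H_0$ act on positions only. Let $\Psi$ have $S=I=0$, and label mean excitation energies by $(I,S)$. In the CM model, for any strength and shape of $f\ge0$,
\begin{equation}
\omega_{01}\le\frac{43}{24}Z,\qquad
\omega_{10}\le\frac72X+\frac92Y,\qquad
\omega_{11}\le\Big(\frac52+\frac3{2\nu}\Big)X+\frac3\nu Y .\label{dense}
\end{equation}
Adding the antiquark spin turns these three multiplets into $(I,J_q)=(0,\frac12)$, $(0,\frac32)$, $(1,\frac12)$, $(1,\frac12)$ and $(1,\frac32)$, where $J_q$ is the total intrinsic spin. These are exactly the five levels of Ref.~\cite{km}. For $Y=0$, $\nu\ge\frac32$ and $X$ no larger than its nucleon value, each multiplet begins within $\frac78(m_\Delta-m_N)$ of $\Psi$.

The last bound in Eq.~(\ref{dense}) is Eq.~(\ref{models}). For the other two we use
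\begin{equation}
M^k=\sum_i\sigma_i^k\Pi_i,\qquad T^a=\sum_i\tau_i^a\Pi_i ,
\end{equation}
where $\Pi_i$ projects quark $i$ and the antiquark onto a color singlet. They lead to $(I,S)=(0,1)$ and $(1,0)$ respectively.

The color-singlet space is three-dimensional, and $\Pi_i=|n_i\rangle\langle n_i|$ with $\sum_i n_i=0$ and $\langle n_i|n_j\rangle=-\frac13$ for $i\ne j$. The orthonormal vectors $x\propto n_1+n_2$, $y\propto n_3-n_4$ and $z\propto n_1-n_2$ give the pairs $(12),(34)$ the colors $\bar3\bar3$, $\bar36$ and $6\bar3$. In this basis
\begin{equation}
\Pi_{1,2}=\tfrac13|x\rangle\langle x|+\tfrac23|z\rangle\langle z|\pm\tfrac{\sqrt2}3\big(|x\rangle\langle z|+|z\rangle\langle x|\big).
\end{equation}
With a suitable sign for $y$, the same formula with $z\to y$ gives $\Pi_{3,4}$.

Write $\Psi=\sum\psi_{sc}|s\rangle|c\rangle$, where $s=0,1$ is the common spin of the two pairs and $c=x,y,z$. Put $p_{sc}=\|\psi_{sc}\|^2$. By Schur's lemma each color has probability $\frac13$ and each $s$ has probability $\frac12$. The permutation $(13)(24)$ exchanges $y$ and $z$. There is therefore one free parameter $q\in[0,1]$:
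\begin{equation}
p_{0x}=\frac q3,\quad p_{1x}=\frac{1-q}3,\quad p_{0y}=p_{0z}=\frac14-\frac q6,\quad p_{1y}=p_{1z}=\frac1{12}+\frac q6 .\label{probs}
\end{equation}
Using $\sum_i\Pi_i=\frac43$ and $\{\Pi_1,\Pi_2\}=-\frac29|x\rangle\langle x|+\frac49|z\rangle\langle z|$, we find
\begin{equation}
m_0=4+6\langle\vec\sigma_1\cdot\vec\sigma_2\{\Pi_1,\Pi_2\}\rangle=\tfrac{16}9(1+2q).\label{m0M}
\end{equation}

Let $\alpha,\beta,\gamma$ be the $S=1$ states with pair spins $(0,1),(1,0),(1,1)$. Normalize each to one after summing over its vector index. Phases can be chosen so that
\[
(\vec\sigma_1-\vec\sigma_2)|0\rangle=\sqrt{12}\,\beta,\qquad
(\vec\sigma_1-\vec\sigma_2)|1\rangle=2\alpha,\qquad
(\vec\sigma_1+\vec\sigma_2)|1\rangle=\sqrt8\,\gamma .
\]
The same relations hold for quarks 3 and 4, with $\alpha\leftrightarrow\beta$ and $\gamma\to-\gamma$. Hence
\begin{align}
M\Psi={}&\sqrt{\tfrac83}\,\big[\psi_{0x}(\beta z+\alpha y)+\psi_{0y}\alpha x+\psi_{0z}\beta x\big]\nonumber\\
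&+\sqrt{\tfrac89}\,\big[\psi_{1x}(\alpha z+\beta y)+\psi_{1y}\beta x+\psi_{1z}\alpha x\big]
+\sqrt{\tfrac{32}9}\,\gamma\,(\psi_{1z}z-\psi_{1y}y).\label{MPsi}
\end{align}
Only four of these terms change the spin and color of the pair $(12)$. Label $V_{12}$ by that spin and color, and set $\Delta_0=V(1,6)-V(0,\bar3)$ and $\Delta_1=V(0,6)-V(1,\bar3)$. Then
\[
[V_{12},M]\Psi=\sqrt{\tfrac83}\,(\Delta_0\psi_{0x}\beta z-\Delta_1\psi_{0z}\beta x)
+\sqrt{\tfrac89}\,(\Delta_1\psi_{1x}\alpha z-\Delta_0\psi_{1z}\alpha x).
\]
The six pairs contribute equally to Eq.~(\ref{moments}), so $m_1=\frac{16}3R$ with
\begin{align}
R={\rm Re}\,\big[&\,3\langle\psi_{0x}|\Delta_0|\psi_{0x}\rangle-\langle\psi_{1z}+\sqrt3\,\psi_{0y}|\Delta_0|\psi_{1z}\rangle\nonumber\\
&+\langle\psi_{1x}|\Delta_1|\psi_{1x}\rangle-\langle3\psi_{0z}+\sqrt3\,\psi_{1y}|\Delta_1|\psi_{0z}\rangle\big].\label{R}
\end{align}
Thus $\omega_{01}=3R/(1+2q)$ exactly, for any two-body force of the form (\ref{H}). Exchanging spin and isospin throughout gives $\omega_{10}$.

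Suppose that $\Delta_j=d_jf_{12}$ with $d_j\ge0$, and put $D_{sc}=\langle\psi_{sc}|f_{12}|\psi_{sc}\rangle$. Completing the squares in $\psi_{1z}$ and $\psi_{0z}$ gives
\begin{equation}
R\le d_0\left(3D_{0x}+\tfrac34D_{0y}\right)+d_1\left(D_{1x}+\tfrac14D_{1y}\right).\label{square}
\end{equation}
For the operator $M$ in the CM model, $d_0=\frac53$ and $d_1=\frac13$. With $D_{sc}\le Zp_{sc}$ and Eq.~(\ref{probs}),
\[
\omega_{01}\le\frac{31+98q}{24(1+2q)}\,Z\le\frac{43}{24}Z .
\]

For the operator $T$, the numerical labels in Eqs.~(\ref{probs})--(\ref{square}) refer to isospin, and $\Delta_0=\Delta_1=-f_{12}\,\vec\sigma_1\cdot\vec\sigma_2$. We split $R$ according to the spin of the pair. For spin 0, Eq.~(\ref{square}) applies with $d_0=d_1=3$. For spin 1, $\Delta_j=-f_{12}$, and we bound the cross terms using $\sqrt{3ab}\le\frac32a+\frac12b$. With $D$ restricted to the relevant pair spin,
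\begin{align*}
R_{\rm spin\,0}&\le\big(9D_{0x}+\tfrac94D_{0y}\big)+\big(3D_{1x}+\tfrac34D_{1y}\big),\\
R_{\rm spin\,1}&\le\big(\tfrac92D_{0z}+\tfrac12D_{1y}\big)+\big(\tfrac32D_{0y}+\tfrac32D_{1z}\big).
\end{align*}
In each line the first bracket contains even components and the second odd ones. The $y$ and $z$ probabilities are equal for each pair spin separately, so
\[
R\le X\big(9p_{0x}+\tfrac92p_{0y}+\tfrac12p_{1y}\big)+Y\big(3p_{1x}+\tfrac32p_{0y}+\tfrac32p_{1y}\big)
=\tfrac76(1+2q)X+\big(\tfrac32-q\big)Y .
\]
Multiplying by $3/(1+2q)$ completes the proof of Eq.~(\ref{dense}).

\medskip
{\it (c) The JW scenario as the extreme case:}
The constant $9/8$ in Eq.~(\ref{98}) is optimal, even as a bound on the lowest $(1,1)$ level. Take either model with $W=0$, $f$ of finite range, and $H_0$ local, rotationally invariant and color independent. Restrict the orbital space to the permutations and rotations of one function. In this function, two s-wave pairs of bounded size move in a relative p-wave and always stay far apart.

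The three pairings have disjoint supports. Hence $H_0$ is a constant, and every level is a sum of two pair energies. The ground state consists of two good diquarks. Each of the four cross pairs is good with probability $\frac1{16}$, so $\nu=\frac94$. If $\delta_0$ is the bad--good splitting of one diquark, then $A=2\delta_0$ and $B=C=0$. The lowest $(1,1)$ level has one good and one bad diquark, and lies higher by exactly $\delta_0=\frac98A/\nu$.

In the CM version of this example $Y=0$. The colors $x$ of different pairings are orthogonal, so $X$ is the expectation of $f$ in one diquark. The lowest $(0,1)$, $(1,0)$ and $(1,1)$ levels lie at $\frac53X$, $3X$ and $\frac83X$. Eq.~(\ref{dense}) gives $\frac{43}{24}X$, $\frac72X$ and $\frac{19}6X$. None of these three constants can therefore be lowered by more than $16\%$.

In the GB version, the $(0,1)$ and $(1,0)$ levels lie at $\frac{32}3X$ and $12X$, both above $m_\Delta-m_N=10X$. This accounts for the sparser GB spectrum. The example also shows why a scale such as $X$ is needed. Shrinking the diquarks raises the splittings without changing any ordinary baryon mass.

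\medskip
{\it (d) Overlaps and relative decay couplings:}
Let $S=I=0$ and $W=0$, with $H_0$ independent of the antiquark spin. Let $w$ be the spin-flavor-color overlap factor of Refs.~\cite{km,jm}. It is the probability that quarks 123 carry the color and the symmetric spin-isospin state of a nucleon, while quark 4 and $\bar Q$ form a spin singlet. For any spatial wavefunction,
\begin{equation}
w=\frac{p_{[4]}}{12},\qquad\frac{2\nu-3}{36}\le w\le\frac\nu{36},\qquad g^2=\frac6\nu .\label{overlap}
\end{equation}
Here $g$ is the ratio of two nucleon--pseudoscalar overlaps, that of the normalized $J_q=\frac12$ doorway $G\Psi$ to that of $\Psi$. It is defined whenever the latter is nonzero. In fall-apart decay such ratios give relative couplings~\cite{cz}.

Neither $[22]$ nor $[1^4]$ contains a symmetric three-quark state. Only the part $\Phi_{00}\otimes\chi$ of $\Psi$ contributes, where $\Phi_{IS}$ is the $[4]$ spin-isospin state. The orbital-color function $\chi$ is totally antisymmetric, so $\sum_i\Pi_i=\frac43$ gives a color-singlet probability of $\frac13$. The meson spin singlet has probability $\frac14$. This proves the first relation, and the inequalities follow from Eq.~(\ref{nu}).

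The operator $G$ preserves the spin-isospin permutation symmetry, and Eq.~(\ref{m0G}) gives $\sum\|G^{ka}\Phi_{00}\|^2=96$. The $[4]$ part of the normalized doorway is therefore $\sqrt{3/\nu}\;\Phi_{11}\otimes\chi$, with the same $\chi$. All spatial factors cancel in $g$.

In $\Phi_{11}$ the operator $\vec\sigma_4\cdot(\vec\sigma_1+\vec\sigma_2+\vec\sigma_3)$ has mean value $-1$. It equals $1$ when quarks 123 form a nucleon and $-5$ when they form a $\Delta$, so the nucleon probability is $\frac23$. Recoupling at $J_q=\frac12$ gives a pseudoscalar with probability $\frac34$. Hence $g^2=(3/\nu)\cdot\frac23\cdot\frac34\big/\frac14=6/\nu$.

The JW value $w=\frac1{24}$~\cite{jm} is thus the smallest possible for a state with $\nu\ge\frac94$. Adding good pairs cannot strengthen this suppression of the width. Earlier overlap calculations treated particular configurations, including the pure $[4]$ state~\cite{overlaps,largeN}.

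\medskip
{\it (e) Comparison with the single-configuration results:}
The $[31]_L$ oscillator space of Ref.~\cite{kmheavy} has $X=1$ and $Y=\mu$ in dimensionless units. It contains two $S=I=0$ states, of spin-isospin symmetry $[4]$ and $[22]$. Call their amplitudes $u$ and $v$. Coupling $[31]_L\otimes[211]_c$ to $[1^4]$ and $[22]$ gives the following components, labeled by pair spin, pair isospin and color:
\[
00x,\,11x:\ \frac{u\pm v}{\sqrt6};\qquad
00y,\,11y:\ \frac{u\mp v/2}{\sqrt6};\qquad
10y,\,01y:\ \frac v{\sqrt8}.
\]
The $z$ components equal the $y$ components. The signs of the interference terms in Eq.~(\ref{R}) can be checked by comparing Eqs.~(\ref{m0M}) and (\ref{MPsi}). The hyperfine energies are
\begin{align*}
\langle V^{GB}\rangle&=-\tfrac{28}3(2+\mu)u^2-\tfrac{20}3(1-\mu)uv-\tfrac13(20-8\mu)v^2,\\
\langle V^{CM}\rangle&=-\tfrac83u^2-\tfrac83uv-\tfrac76v^2\qquad(\mu=0).
\end{align*}
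For the GB value $\mu=0.32$~\cite{kmheavy}, the minimum is $-21.97$, at $u^2=0.981$. The CM minimum is $-(23+\sqrt{337})/12=-3.45$, at $u^2=0.745$. These agree with the values $-21.9\pm1.3$ and $-3.48\pm0.04$ of Ref.~\cite{km}. By Eq.~(\ref{overlap}), the overlap factors are $0.082$ and $0.062$, both above $\frac1{24}$.

In these states $\nu=\frac32(1+u^2)$, $C=0$, $1+2q=1+(u+v)^2$, and
\[
9A-B=\delta_*\big[8(2+\mu)u^2+2(5+\mu)v^2+10(1-\mu)uv\big],
\]
with $\delta_*=\frac{20}3$ (GB) or $\frac83$ (CM). For the CM model, Eq.~(\ref{R}) gives $R=\frac13(5b_0+b_1)$ for $M$ and $R=3b_0-b_1$ for $T$, where
\[
b_0=\tfrac12(u+v)^2-\tfrac14uv,\qquad b_1=\tfrac16(u-v)^2-\tfrac12v^2-\tfrac14uv .
\]
The resulting excitation energies, in MeV, are shown below. The last column uses Eqs.~(\ref{models}) and (\ref{dense}) with $\nu\ge\frac32$, taking $Y\le X$ (GB) or $Y=0$ (CM).

\begin{center}
\begin{tabular}{llccc}
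\hline
Model & $(I,S)$ & Lowest level~\cite{kmnstar} & Mean energy $\omega$ & General bound\\
\hline
GB & $(1,1)$ & 150 & 159 & 234\\
CM & $(0,1)$ & 90 & 100 & 131\\
CM & $(1,1)$ & 120 & 176 & 256\\
CM & $(1,0)$ & 130 & 206 & 256\\
\hline
\end{tabular}
\end{center}

The scope of these results is as follows. The inequalities are exact, but their values in MeV assume that $X$ does not exceed its first-order nucleon value. The ratio $g$ refers to the doorway, which may be spread over several eigenstates. Nothing here shows that $\Psi$ is bound or narrow.

With the baryon--meson channels closed, as in Ref.~\cite{km}, the bounds apply to discrete levels. With these channels open and $\Psi$ bound, they locate transition strength instead. If no level of the excited sector lies below $E$, Markov's inequality places at least half of that strength within $2\omega$ of $\Psi$.

Within this scope, the low-lying partners found in Ref.~\cite{km} are not artifacts of its wavefunction or of first-order perturbation theory. They can be pushed above the bounds only by making the pair hyperfine matrix elements larger than those assumed from the nucleon.

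\end{document}
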